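\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\ssec}{\subsection}
\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Hom}{\on{Hom}}

\begin{document}

\title{Stable principal bundles on the plane and on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\BC$. We prove that the stack of semistable $G$-bundles of a given topological type on $\BP^2$ is irreducible whenever it is non-empty. The same holds on every birationally ruled surface, under Walter's condition on the polarization.

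We then list the topological types of stable $G$-bundles on $\BP^2$, which extends the theorem of Dr\'ezet and Le Potier from $GL_r$ to all groups. For $G$ simple we also list the types of bundles whose holonomy is the whole of $G$.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}
Let $G$ be a connected reductive group over $\BC$, and let $S$ be a polarized smooth projective surface. The first two questions about the moduli of $G$-bundles on $S$ are which topological types contain a stable bundle, and whether the semistable bundles of one type form an irreducible family.

For $G=GL_r$ and $S=\BP^2$ both questions were answered by J.-M.~Dr\'ezet and J.~Le Potier \cite{DL}. C.~Walter \cite{Wa} extended the irreducibility statement to birationally ruled surfaces.

\medskip

For other groups only parts of the answer have been available, even on $\BP^2$. V.~Balaji \cite{Ba} showed that stable bundles with semisimple structure group exist on any surface, for suitable large second Chern classes. G.~Ottaviani \cite{Ot} proved the irreducibility of the space of stable symplectic bundles on $\BP^2$ with $c_1=0$, and asked about the orthogonal case (Problem 7.8 of {\it loc.~cit.}). R.~Abuaf and A.~Boralevi \cite{AB} treated orthogonal bundles of rank $r$ that are trivial on a general line, when $r=c_2\geq4$ or $r=c_2-1\geq7$.

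For simply connected $G$, the space of bundles on $\BP^2$ that are trivialized along a line is connected for each $c_2$, by the results of A.~Braverman, M.~Finkelberg and D.~Gaitsgory \cite[Sect.~2--3]{BFG}. This yields irreducibility on $\BP^2$ for such $G$. It does not cover the other topological types, whose bundles are non-trivial on every line.

The existence question has a counterpart in gauge theory. M.~Atiyah, N.~Hitchin and I.~Singer \cite{AHS} found, for each compact simple simply connected group, the charges of irreducible instantons on $S^4$. We do not know of such a list for $\BC\BP^2$ that goes beyond the classical groups.

\ssec{}
In this paper we answer both questions on $\BP^2$, for every $G$ and every topological type.

Theorem \ref{irr} says that the stack of semistable bundles of a given type is empty or irreducible. It holds on all the polarized surfaces considered by Walter. In particular, stable orthogonal bundles on $\BP^2$ of any rank $\geq5$ and given $c_2$ form an irreducible family, which answers Ottaviani's question in these ranks.

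Theorem \ref{exist} gives the exact condition for a stable bundle to exist on $\BP^2$. For $G$ simple it also gives the exact condition for a bundle with holonomy $G$ to exist; this is the analogue for $\BC\BP^2$ of the list in \cite{AHS}. For example, in types $E_6$, $E_7$ and $E_8$ both conditions say that the instanton number is greater than $4$. Thus its least value is $5$ for bundles that lift to the simply connected cover, and is $13/3$ for $E_6$ and $17/4$ for $E_7$ otherwise.

\ssec{}
To prove irreducibility we regard a bundle on a ruled surface as a family of bundles on $\BP^1$, and reconstruct it from its generic fibre and from independent local data at finitely many fibres. For framed bundles this is Drinfeld's factorization principle, as used in \cite{BFG}. We have no framing, so the local data take values in the loop group of the automorphism group of the generic fibre. We show that their only discrete invariant is detected by the topological type. The regluing argument is modelled on that of \cite{DS} for curves. The reduction to general fibres and the induction on blow-ups follow the plan of \cite{Wa}.

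To prove existence we deform a bundle with a smaller structure group, an idea that also appears in \cite{AHS}. Proposition \ref{enlarge} gives a numerical condition under which the deformation has holonomy $G$. Starting from \cite{DL}, it produces all the bundles we need. Non-existence follows from Riemann--Roch and \cite{DL}, except in one case in type $E_6$, where we use Theorem \ref{irr}.

\ssec{}
The paper has two parts.

Part I deals with irreducibility. In Section 1 we describe the simplest degenerations of $G$-bundles on $\BP^1$. In Section 2 we prove Theorem \ref{irr}.

Part II deals with existence. In Section 3 we state Theorem \ref{exist} and recall the facts needed for its proof. In Section 4 we prove the deformation criterion. Sections 5 and 6 treat the classical and the exceptional groups.

\bigskip

\centerline{{\bf Part I}: {\Large Irreducibility}}

\bigskip

Throughout Part I, $G$ is a connected reductive group with a maximal torus $T$ and a choice of positive roots. We denote by $\fg_i$ the simple ideals of its Lie algebra, and by $\theta_i$ their highest roots. For a cocharacter $\nu$ of $T$ we write $\nu_i$ for its component in $\fg_i$. For a $G$-bundle $E$ we write $\ad_iE$ for the summand of $\ad E$ given by $\fg_i$.

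\section{Bundles on the projective line}

\ssec{}
We recall some facts from \cite{Ra}. Every $G$-bundle on $\BP^1$ is isomorphic to the bundle $\CO(\nu)$ induced from $\CO(1)$ by a unique dominant cocharacter $\nu$. The stack $\Bun_G(\BP^1)$ is smooth, and its components are indexed by $\pi_1(G)$. The codimension of $\CO(\nu)$ in it is
$$h^1(\ad\CO(\nu))=\sum_{\alpha>0}\max(\langle\alpha,\nu\rangle-1,0).$$

Each component contains exactly one {\it rigid} bundle $\CO(\lambda)$, that is, one with $\langle\alpha,\lambda\rangle\leq1$ for all roots $\alpha$. It is open and dense in the component. Each $\lambda_i$ is zero or a fundamental coweight. The group
$$A=\on{Aut}(\CO(\lambda))$$
is connected and linear. The centralizer $L$ of $\lambda$ in $G$ is a Levi subgroup of $A$.

\begin{lem}
The points of codimension $1$ in the component of $\CO(\lambda)$ are the bundles $\CO(\lambda+\theta_i^\vee)$, for those $i$ with $\lambda_i=0$.
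\end{lem}

\begin{proof}
These bundles have $h^1(\ad)=1$. Conversely, suppose that $h^1(\ad\CO(\nu))=1$. Then exactly one root has value greater than $1$ on $\nu$. It is a highest root $\theta_i$, and the value is $2$.

The positive roots $\beta\neq\theta_i$ that are not orthogonal to $\theta_i$ come in pairs $\beta,\theta_i-\beta$. Hence each of them has value $1$ on $\nu$, as it does on $\theta_i^\vee$. Together with $\theta_i$ they span the root space of $\fg_i$, because their span is stable under all reflections. So $\nu_i=\theta_i^\vee$. The bundle $\CO(\nu-\theta_i^\vee)$ is then rigid and lies in the same component, and therefore $\nu-\theta_i^\vee=\lambda$.
\end{proof}

\ssec{}
Consider a $G$-bundle on $\BP^1\times\on{Spec}\BC[[t]]$ with special fibre $\CO(\lambda+\theta_i^\vee)$, where $\lambda_i=0$. We say that it has a {\it simple jump of colour $i$} if its Kodaira--Spencer class is non-zero.

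\begin{lem}\label{local}
Fix $\lambda$. Up to isomorphism there is only one $G$-bundle on $\BP^1\times\on{Spec}\BC[[t]]$ with special fibre $\CO(\lambda)$, and only one with a simple jump of a given colour.
\end{lem}

\begin{proof}
The first assertion follows from rigidity. For the second, let $\phi:SL_2\to G$ be the homomorphism attached to $\theta_i$, and let $y$ be a coordinate on $\BP^1$. The transition functions
$$\lambda(y)\cdot\phi\begin{pmatrix}y&u\\0&y^{-1}\end{pmatrix},\qquad u\in\BC,$$
define a family whose Kodaira--Spencer class at $u=0$ spans the one-dimensional space $H^1(\ad)$. This family is therefore versal. A simple jump is obtained from it by a substitution $u=t\cdot f(t)^2$, with $f$ a unit of $\BC[[t]]$. Conjugation by $\theta_i^\vee(f)^{-1}$ turns this into $u=t$.
\end{proof}

\section{Bundles on ruled surfaces}

\ssec{}
The {\it type} of a $G$-bundle $E$ on a surface $S$ consists of its class $w(E)\in H^2(S,\pi_1(G))$ and the numbers $c_2(\ad_iE)$. These are topological invariants.

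Stability is always understood in the sense of Ramanathan, that is, with respect to slopes. Recall that $E$ is semistable if and only if $\ad E$ is slope semistable \cite{RR}.

\begin{thm}\label{irr}
Let $S$ be either $\BP^2$, or a smooth projective surface with a morphism $\pi:S\to C$ to a smooth curve whose general fibre $F$ is $\BP^1$. In the second case let the polarization $\Theta$ satisfy $\Theta\cdot(K_S+F)<0$.

Then the stack of semistable $G$-bundles on $S$ of any given type is either empty, or smooth and irreducible.
\end{thm}

Such polarizations exist on every birationally ruled surface. On Hirzebruch and del Pezzo surfaces every polarization is allowed, cf. \cite{Wa}.

\ssec{}\label{smooth}
Let $\pi:S\to C$ be as above. Denote by $\Bun^\circ_\tau(S)$ the open substack of $\Bun_G(S)$ formed by the bundles of type $\tau$ that are rigid on the general fibre. This rigid bundle $\CO(\lambda)$ is determined by $\tau$.

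Let $E$ be such a bundle, and let $Z$ be an effective divisor supported in fibres. The sheaf $R^1\pi_*(\ad E(-Z))$ is torsion, so
$$H^2(S,\ad E(-Z))=0.$$
Hence $\Bun^\circ_\tau(S)$ is smooth, and so is the restriction map $\Bun^\circ_\tau(S)\to\Bun_G(Z)$.

\begin{prop}\label{conn}
The stack $\Bun^\circ_\tau(S)$ is empty or irreducible.
\end{prop}

We first prove this when $\pi$ is a $\BP^1$-bundle. Fix a section $\Sigma\subset S$, and write $F_c$ for the fibre over $c\in C$.

\begin{lem}\label{match}
Any two components of $\Bun^\circ_\tau(S)$ contain bundles $E$ and $E'$ that are isomorphic over the completed local ring of every point of $C$.
\end{lem}

\begin{proof}
Let $B$ be a smooth irreducible chart of one component. Locally on $C$ we can trivialize $S$, and we obtain a map from $B\times C$ to $\Bun_G(\BP^1)$. It is smooth by Sect.~\ref{smooth}.

The preimage of the points of codimension $\geq2$ cannot dominate $B$. The preimage of the points of codimension $1$ is a smooth hypersurface, and by generic smoothness it is transversal to $b\times C$ for general $b$. So, after shrinking $B$, every bundle in the family is rigid on all fibres except for a fixed number $k_i$ of simple jumps of each colour $i$.

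The numbers $k_i$ depend only on $\tau$. Indeed, suppose that $\lambda_i=0$. Then $\pi_*(\ad_iE(-\Sigma))=0$. By Lemma \ref{local}, the length of $R^1\pi_*(\ad_iE(-\Sigma))$ is $k_i$ times a positive constant. This length equals $-\chi(\ad_iE(-\Sigma))$, which is determined by $\tau$.

The positions of the jumps define a map from $B$ to the space of configurations of distinct coloured points of $C$. Apply Sect.~\ref{smooth} to the union $Z$ of the jumping fibres. It shows that the jumps can be moved independently, so this map is a submersion and its image is open.

The configuration space is irreducible. Hence any two components contain bundles with the same coloured jumps, and we conclude by Lemma \ref{local}.
\end{proof}

\begin{lem}\label{glue}
Two bundles $E,E'\in\Bun^\circ_\tau(S)$ that are isomorphic over the completed local ring of every point of $C$ lie in the same connected component.
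\end{lem}

\begin{proof}
Let $K=\BC(C)$, and let $E_\lambda$ be the $G$-bundle induced from $\CO_S(\Sigma)$ by $\lambda$. Over $K$, both $E$ and $E'$ are forms of $E_\lambda$. Since $A$ is connected, $H^1(K,A)$ is trivial by Steinberg's theorem \cite{St}. So all three bundles are isomorphic over $K$. Fix an identification of $E$ with $E_\lambda$ over a dense open subset $C_0\subset C$, over which the pair $(S,\Sigma)$ is trivial.

\medskip
\noindent{\it Step 1.} We claim that $E$ and $E'$ are isomorphic over a Zariski neighbourhood of any finite subset of $C$.

Let $\varphi$ be an isomorphism $E\to E'$ over $K$. For each $c$ in the finite set let $\psi_c$ be an isomorphism over $\widehat\CO_c$. The group $A$ is a rational variety, so weak approximation gives $a\in A(K)$ close to $\varphi^{-1}\psi_c$ at each such $c$. An automorphism of $E$ over the fraction field of $\widehat\CO_c$ that is close to $1$ extends to an automorphism over $\widehat\CO_c$, as one sees in a faithful representation. Hence $\varphi a$ is an isomorphism at each $c$.

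\medskip
\noindent{\it Step 2.} Apply Step 1 to $C-C_0$. We obtain an isomorphism $E\to E'$ outside finitely many points $c_1,\dots,c_m$ of $C_0$. Apply it again to each $c_j$. We see that $E'$ is obtained from $E$ by regluing near the fibres $F_{c_j}$ with elements $a_j\in A(K)$. Only the class of $a_j$ in $A(K)/A(\CO_{c_j})$ matters.

Let $N$ be the unipotent radical of a Borel subgroup of $A$ containing $T$, and let $t_j\in K$ be a uniformizer at $c_j$. By the Iwasawa decomposition we may take $a_j=n_j\cdot\gamma_j(t_j^{-1})$, where $n_j\in N(K)$ and $\gamma_j$ is a cocharacter of $T$. Regluing with $\exp(s\log n_j)\cdot\gamma_j(t_j^{-1})$, for $s\in\BC$, gives a family in $\Bun^\circ_\tau(S)$. So we may assume that $n_j=1$.

Now $E'$ is the bundle $E[\sum\gamma_jc_j]$ that equals $E$ away from the fibres $F_{c_j}$, and is induced over $C_0$ from the $T$-bundle $\CO(\lambda\Sigma+\sum\gamma_jF_{c_j})$. This description defines a family over $C_0^m$, in which the points $c_j$ are allowed to collide. So we may assume that $E'=E[\gamma c]$ for one point $c$ and one cocharacter $\gamma$.

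\medskip
\noindent{\it Step 3.} We now use the equality of the types of $E$ and $E[\gamma c]$. The degrees of their restrictions to $\Sigma$ differ by the class of $\gamma$ in $\pi_1(G)$. Hence $\gamma$ lies in the coroot lattice of $G$.

Over $C_0$ the adjoint bundles are sums of line bundles with vanishing $R^1\pi_*$, and the summand given by a root $\alpha$ has direct image of rank $1+\langle\alpha,\lambda\rangle$. Therefore
$$0=\chi(\ad_iE[\gamma c])-\chi(\ad_iE)=\sum_\alpha(1+\langle\alpha,\lambda\rangle)\langle\alpha,\gamma\rangle=\sum_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\gamma\rangle,$$
where $\alpha$ runs over the roots of $\fg_i$. So $\gamma_i$ is orthogonal to $\lambda_i$ for the Killing form. If $\lambda_i$ is a fundamental coweight, this says that the corresponding simple coroot does not occur in $\gamma$.

Thus $\gamma$ lies in the coroot lattice of $L$. For a uniformizer $t$ at $c$, the element $\gamma(t^{-1})$ is then a product of unipotent elements of $L(K)$. Scaling these to $1$ as in Step 2 connects $E[\gamma c]$ to $E$.
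\end{proof}

Since $\Bun^\circ_\tau(S)$ is smooth, the two lemmas prove Proposition \ref{conn} for $\BP^1$-bundles.

\ssec{Blow-ups}
In general $S$ is obtained from a $\BP^1$-bundle by a sequence of blow-ups. So let $\sigma:S\to S'$ contract a $(-1)$-curve $D$ of a fibre to a point $x$, and assume Proposition \ref{conn} for $S'$.

By Sect.~\ref{smooth}, the bundles whose restriction to $D$ is rigid are dense in $\Bun_\tau^\circ(S)$. This rigid bundle $\CO(\eta)$ is determined by $\tau$. Let $M$ be the $G$-bundle induced from $\CO_S(-D)$ by $\eta$. It is trivialized off $D$, and $M|_D=\CO(\eta)$.

Given a $G$-bundle $E'$ on $S'$ and a trivialization of $E'$ near $x$, we can glue $\sigma^*E'$ off $D$ to $M$ near $D$. The result depends only on the trivialization of the fibre $E'_x$. Indeed, let $g$ be a change of trivialization with $g(x)=1$, and let $f$ be a local equation of $D$. The root coordinates of $g$ in the big cell are divisible by $f$, and conjugation by $\eta(f)^{\pm1}$ multiplies them by $f$, $1$ or $f^{-1}$. So $g$ extends to an automorphism of $M$ near $D$. We obtain a morphism to $\Bun_G(S)$ from the stack of pairs consisting of $E'$ and a trivialization of $E'_x$.

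Every $E$ with $E|_D\simeq\CO(\eta)$ is in the image. The obstructions to extending an isomorphism $E|_D\simeq M|_D$ lie in the groups $H^1(D,\ad\CO(\eta)\otimes\CO(n))$, $n\geq1$, which vanish. Hence $E\simeq M$ over $\widehat\CO_x$, and $E|_{S-D}$ extends to a bundle $E'$ on $S'$ that gives back $E$.

The type $\tau'$ of $E'$ is determined by $\tau$. The class $w(E')$ is read off from $S-D$, and $c_2(\ad_iE')=c_2(\ad_iE)-c_2(\ad_iM)$. Thus a $G$-torsor over the irreducible stack $\Bun^\circ_{\tau'}(S')$ has dense image in $\Bun^\circ_\tau(S)$. This completes the proof of Proposition \ref{conn}.

\ssec{Proof of Theorem \ref{irr}}
Suppose first that $S\neq\BP^2$, and let $E$ be semistable of type $\tau$. The bundle $\ad E(K_S+F)$ is semistable of negative slope, so Serre duality gives $H^2(S,\ad E(-F))=0$. Hence $\Bun_G(S)$ is smooth at $E$, and so is the restriction map to $\Bun_G(F)$. It follows that the semistable bundles in $\Bun^\circ_\tau(S)$ are dense among all semistable bundles of type $\tau$. They form an open substack of $\Bun^\circ_\tau(S)$, and we apply Proposition \ref{conn}.

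For $\BP^2$, let $\sigma:S\to\BP^2$ be the blow-up of a point, with its ruling. Since $R\sigma_*\CO_S=\CO_{\BP^2}$, pull-back is an open embedding $\Bun_G(\BP^2)\to\Bun_G(S)$. We have $\CO(K_S+F)=\sigma^*\CO(-2)$, so the same argument applies to the pull-backs of semistable bundles. \qed

\bigskip

\centerline{{\bf Part II}: {\Large Existence on the plane}}

\bigskip

Throughout Part II all bundles are on $\BP^2$.

\section{Statement and preliminaries}

\ssec{Holonomy}\label{hol}
Let $G$ be semisimple. We use the following form of the Kobayashi--Hitchin correspondence \cite{Do,RS,AnB}; see \cite{BK} for an algebraic treatment of holonomy.

A $G$-bundle $E$ is {\it polystable} if $\ad E$ is slope polystable. This holds if and only if $E$ carries a compatible anti-self-dual connection for the Fubini--Study metric. The {\it holonomy} of $E$ is the Zariski closure $H\subset G$ of the holonomy group of this connection. It is connected and semisimple, because $\BP^2$ is simply connected. It has the following properties.

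\begin{itemize}
\item The bundle $E$ reduces to $H$. Extension of the structure group preserves polystability, and replaces $H$ by its image.
\item For an $H$-module $U$, the associated bundle $U_E$ is polystable of slope $0$. Its saturated subsheaves of slope $0$ are the bundles $U'_E$, for submodules $U'\subset U$. In particular $H^0(U_E)=U^H$ and $H^2(U_E)=0$.
\item $E$ is stable if and only if $H$ lies in no proper parabolic subgroup, or equivalently $\fg^H=0$.
\end{itemize}

We also apply this to projective representations. Every projective bundle on $\BP^2$ comes from a vector bundle, unique up to twist, and the stable summands of that vector bundle correspond to irreducible submodules.

\ssec{}
Let $G$ be simple and adjoint, with dual Coxeter number $h^\vee$. The type of a $G$-bundle consists of $w\in\pi_1(G)$ and the {\it instanton number}
$$\kappa=c_2(\ad E)/2h^\vee .$$
Two bundles with the same $w$ differ topologically by an element of $\pi_3(G)=\BZ$. So the possible values of $\kappa$ form the coset $-(\lambda,\lambda)/2+\BZ$. Here $\lambda$ is any cocharacter of class $w$, and $(\theta^\vee,\theta^\vee)=2$.

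For $\fg=\mathfrak{so}_m$ we denote by $v$ the non-zero class that comes from $\pi_1(SO_m)$. For $m$ even there are two more non-zero classes, which we call {\it half-spin}. For $m=8$ triality permutes the three non-zero classes, so it is enough to consider $v$.

\begin{thm}\label{exist}
Let $G$ be simple and adjoint.

\smallskip
\noindent{\em(a)} Let $G=PGL_r$, so that the types of stable bundles are given by Theorem \ref{dlp} below. Each of these types contains a bundle with holonomy $G$, with the single exception $r=4$, $w=2$, $\kappa=5/2$.

\smallskip
\noindent{\em(b)} For the other groups, a stable bundle of type $(w,\kappa)$ exists if and only if the condition in the fourth column below holds. A bundle of this type with holonomy $G$ exists if and only if the condition in the fifth column holds.
\end{thm}

$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\fg&w&\kappa\bmod\BZ&\text{stable}&\text{holonomy }G\\ \hline
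\mathfrak{so}_m,\ m\geq7&0&0&2\kappa\geq\max(m-1,7)&2\kappa\geq m\\
\mathfrak{so}_m,\ m\geq7&v&1/2&2\kappa\geq\max(m-1,7)&2\kappa\geq m\\
\mathfrak{so}_{2n},\ n\geq5&\text{half-spin}&-n/8&\kappa\geq5n/8&\kappa\geq5n/8\\
\mathfrak{sp}_{2n},\ n\geq2&0&0&\kappa\geq2n&\kappa\geq2n\\
\mathfrak{sp}_{2n},\ n\geq2&\neq0&3n/4&\kappa\geq(5n-2)/4&\kappa\geq5n/4\\
G_2&0&0&\kappa\geq3&\kappa\geq4\\
F_4&0&0&\kappa\geq4&\kappa\geq5\\
E_6,\ E_7,\ E_8&0&0&\kappa\geq5&\kappa\geq5\\
E_6&\neq0&1/3&\kappa\geq13/3&\kappa\geq13/3\\
E_7&\neq0&1/4&\kappa\geq17/4&\kappa\geq17/4
\end{array}$$

\medskip

This settles the existence of stable bundles for every connected reductive group $G$. Indeed, a $G$-bundle is stable if and only if the induced bundles for all simple factors of $G_{ad}$ are stable. Moreover, any $G_{ad}$-bundle whose class is the image of $w\in\pi_1(G)$ lifts to a $G$-bundle of class $w$. To see this, lift along the isogeny $G\to G_{ad}\times G/[G,G]$; the obstruction is topological and vanishes.

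By Sect.~\ref{hol}, the last column is also the condition for the existence of an anti-self-dual connection on $\BC\BP^2$ whose holonomy is the whole compact form of $G$.

\medskip
\noindent{\it Remark.} For $w=0$, the least $\kappa$ in the last column equals the least number of extremal elements that generate $\fg$, as computed in \cite{CSUW}. We do not use this fact.

\ssec{Vector bundles}
For a vector bundle $V$ of rank $r$ put $\mu=c_1/r$ and $\Delta=c_2(\on{End}V)/2r^2$. The discriminant $\Delta$ is invariant under twists and duality, and is additive under tensor products. If $\mu=0$, then
$$\chi(V)=r(1-\Delta).$$

Suppose that $V$ is attached to a (projective) representation $U$ of a simple group. Then $r\Delta=\iota(U)\kappa$, where $\iota$ is the Dynkin index. It is normalized to be $2h^\vee$ on the adjoint representation and $1$ on the standard representation of $SL_r$. So for a linear representation
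\begin{equation}\label{rr}
\chi(U_E)=\dim U-\iota(U)\kappa .
\end{equation}
For $U$ irreducible of highest weight $\nu$, the ratio $\iota(U)/\dim U$ is a fixed positive multiple of the Casimir eigenvalue $(\nu,\nu+2\rho)$. The indices and branching rules used below are standard, cf. \cite{Sl}.

We write $Q=T_{\BP^2}(-1)$. It has rank $2$, slope $1/2$ and discriminant $3/8$.

\begin{thm}[Dr\'ezet--Le Potier, \cite{DL,LP}]\label{dlp}
There is an explicit even function $\delta$ of period $1$ with the following property. A slope stable vector bundle with given rank $r\geq2$ and Chern classes exists if and only if either $\Delta\geq\delta(\mu)$, or the invariants are those of an exceptional bundle. One has
$$\delta(0)=1,\qquad\delta(1/4)=21/32,\qquad\delta(1/3)=5/9,\qquad\delta(1/2)=5/8 .$$
The only exceptional bundles with these four slopes are $\CO$ and $Q$.
\end{thm}

\begin{lem}\label{bound}
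Let $E$ be a stable $G$-bundle that lifts to a finite cover $\widetilde G$, and let $U$ be a non-trivial irreducible $\widetilde G$-module. Then
$$\dim U-\iota(U)\kappa\leq\dim U/\!/\widetilde G .$$
If $E$ has holonomy $G$, or if $U=\fg$, then the left-hand side is at most $0$.
\end{lem}

\begin{proof}
Let $H\subset\widetilde G$ be the holonomy of the lift. By \eqref{rr} the left-hand side is at most $\dim U^H$. This gives the last assertion.

The stabilizer of a non-zero vector of the null cone lies in a proper parabolic subgroup \cite{Ke}. So $U^H$ meets the null cone only at $0$. The null cone is the zero set of $\dim U/\!/\widetilde G$ homogeneous polynomials, which gives the first assertion.
\end{proof}

\section{Enlarging the holonomy}

\begin{prop}\label{enlarge}
Let $G$ be simple, and let $E$ be a polystable $G$-bundle with holonomy $H\neq1$. Suppose that every non-trivial irreducible $H$-module $U$ that occurs in $\fg/\fh$ does so with multiplicity at most $-\chi(U_E)$. Then some $G$-bundle of the same type as $E$ has holonomy $G$.
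\end{prop}

The rest of this section is the proof. We first choose a direction in which to deform $E$, and then show that no subsheaf of slope $0$ of $\ad E$ survives the deformation. We may assume that $H\neq G$.

\ssec{}\label{xi}
We have
$$H^1((\fg/\fh)_E)=\bigoplus_U\Hom_H(U,\fg/\fh)\otimes H^1(U_E),$$
where $U$ runs over the irreducible $H$-modules. For non-trivial $U$ occurring in $\fg/\fh$, the second factor has dimension at least that of the first. So we can choose $\xi\in H^1(\ad E)$ whose component in each such summand is a tensor of rank $\dim\Hom_H(U,\fg/\fh)$.

We claim that $\xi\notin H^1(\fn_E)$ for every proper subalgebra $\fn\subset\fg$ that contains $\fh$. Suppose otherwise. By the choice of $\xi$, the subalgebra $\fn$ contains all the non-trivial isotypic components of $\fg$, whose sum is $[\fh,\fg]$. The subalgebra generated by $[\fh,\fg]$ is normalized by itself and by $\fg^H$. Since $\fg=\fg^H+[\fh,\fg]$, it is a non-zero ideal. Hence $\fn=\fg$, a contradiction.

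\ssec{}
Since $H^2(\ad E)=0$, there are a smooth pointed curve $(X,0)$ with local parameter $t$ and a $G$-bundle $\CE$ on $\BP^2\times X$, with $\CE_0=E$ and with Kodaira--Spencer class $\xi$.

It suffices to show that $\ad\CE_x$ is slope stable for general $x$. Indeed, $\CE_x$ is then polystable and its holonomy acts irreducibly on $\fg$. The Lie algebra of the holonomy is a non-zero submodule, so it equals $\fg$.

Suppose that $\ad\CE_x$ is not stable for general $x$. Stability and semistability are open conditions, so the geometric generic fibre of $\ad\CE$ is semistable and not stable. Pass to a finite cover of $X$, with a point over $0$ at which $t=s^e$ for a formal parameter $s$. On a suitable such cover there is a saturated subsheaf $\CA\subset\ad\CE$ whose generic fibre has slope $0$ and rank strictly between $0$ and $\dim\fg$.

The quotient $\ad\CE/\CA$ is torsion free, hence flat over the curve. So the special fibre $\CA_0$ is a subsheaf of $\ad E$ of slope $0$. Since $\ad E$ is semistable, $\CA_0$ is a subbundle over an open set $Y\subset\BP^2$ with finite complement. By Sect.~\ref{hol} it coincides there with $\fq_E$, for an $H$-submodule $0\neq\fq\neq\fg$. By flatness, $\CA$ is a subbundle along $Y$.

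\ssec{}
We now work over $\BC[s]/s^{e+1}$. Choose an affine cover $(Y_a)$ of $Y$ and a cocycle $\xi_{ab}$ for $\xi$. Then $\ad\CE$ is glued from constant families by the automorphisms $1+s^e\ad\xi_{ab}$. Identify $\fg/\fq$ with an $H$-stable complement of $\fq$. Over $Y_a$ the subbundle $\CA$ is the graph of a homomorphism $\varphi_a:\fq_E\to(\fg/\fq)_E$ divisible by $s$.

Let $\overline\xi_{ab}$ be the image of $\xi_{ab}$ under the map
\begin{equation}\label{norm}
\fg\to\Hom(\fq,\fg/\fq)
\end{equation}
given by the bracket. The graphs agree on the overlaps, so
$$\varphi_a-\varphi_b=s^e\,\overline\xi_{ab}\pmod{s^{e+1}}.$$
Taking the coefficient of $s^e$, we see that $\overline\xi$ vanishes in $H^1(Y,\Hom(\fq,\fg/\fq)_E)$. For a vector bundle on a smooth surface, restriction to the complement of a finite set is injective on $H^1$. So $\overline\xi$ vanishes on $\BP^2$.

The kernel of \eqref{norm} is the normalizer $\fn$ of $\fq$. The injection $\fg/\fn\to\Hom(\fq,\fg/\fq)$ splits as a map of $H$-modules. Hence $\xi\in H^1(\fn_E)$. But $\fn$ is a subalgebra containing $\fh$, and $\fn\neq\fg$ because $\fq$ is not an ideal. This contradicts Sect.~\ref{xi}, and the proposition is proved. \qed

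\section{Classical groups}

\ssec{Proof of Theorem \ref{exist}(a)}
Let $G=PGL_r$, and fix a type that contains stable bundles. There are countably many conjugacy classes of connected semisimple subgroups $H\subset G$, and each $\Bun_H(\BP^2)$ is covered by countably many charts of finite type. By generic smoothness, a very general stable bundle $E$ of our type is a regular value of all the maps $\Bun_H\to\Bun_G$.

Let $H$ be the holonomy of such an $E$. Then $H^1(\fh_E)\to H^1(\fg_E)$ is onto, so $H^1((\fg/\fh)_E)=0$. Also $\fg^H=0$. Hence:
\begin{itemize}
\item every irreducible summand of $\fg/\fh$ gives a bundle with $\Delta=1$;
\item every simple ideal of $\fh$ gives a bundle with $\Delta\geq1$.
\end{itemize}

The algebra $\fh$ acts irreducibly on $\BC^r$. If it had two distinct simple ideals $\fh_1,\fh_2$, then $\fh_1\otimes\fh_2$ would occur in $\fg/\fh$ and would give $\Delta\geq2$. So $\fh$ is simple.

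Let $\nu$ and $\nu^*$ be the highest weights of $\BC^r$ and of its dual, and let $\theta$ be the highest root of $\fh$. Since $\fh\subset\on{End}\BC^r$, we have $\theta\leq\nu+\nu^*$. If the inequality were strict, the module of highest weight $\nu+\nu^*$ would occur in $\fg/\fh$. It has a larger Casimir eigenvalue than $\fh$, so it would give $\Delta>1$. Hence $\theta=\nu+\nu^*$. The highest root is a fundamental weight outside types $A$ and $C$, and we conclude that $\fh=\mathfrak{sl}_r$, or $\fh=\mathfrak{sp}_r$ with $r\geq4$.

In the second case $\fg/\fh$ is irreducible, of dimension $(r-2)(r+1)/2$ and index $r-2$. So $\kappa=(r+1)/2$. The vector bundle $V$ of $E$ is self-dual up to twist, so we may take its slope to be $0$ or $1/2$. Theorem \ref{dlp} then gives $\kappa\geq r$ or $\kappa\geq5r/8$, respectively. This forces $r=4$, $\mu=1/2$ and $\kappa=5/2$.

Conversely, in that case $\chi(\Lambda^2V(-1))=6-2\kappa=1$, so the holonomy is never $G$. \qed

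\ssec{Orthogonal groups, $w\in\{0,v\}$}
These bundles lift to $SO_m$. The associated vector bundle $V$ has $c_2(V)=2\kappa$, which we denote by $c$. It is even if and only if $w=0$.

We start with $SO_6=SL_4/\{\pm1\}$. Its bundles come from vector bundles of rank $4$ and slope $0$ or $1/2$. By Theorem \ref{dlp} and part (a), there is one with holonomy $SO_6$ for every $c\geq7$, and there is no stable one with $c=6$.

Let $m\geq7$ and $c\geq\max(m-1,7)$. By induction there is a bundle $V$ with holonomy $SO_{m-1}$ and $c_2(V)=c$. For $V\oplus\CO$ we have $\fg/\fh=\BC^{m-1}$, so it is a stable $SO_m$-bundle. If $c\geq m$, then $\chi(V)=m-1-c<0$, and Proposition \ref{enlarge} gives a bundle with holonomy $SO_m$.

Conversely, Lemma \ref{bound} for $U=\BC^m$ gives $c\geq m-1$ for stable bundles, and $c\geq m$ for holonomy $SO_m$. It remains to exclude a stable bundle with $m=7$ and $c=6$. Here $\chi(V)=1$, so the holonomy fixes a non-zero vector. By stability this vector is not isotropic. Its orthogonal complement gives a stable $SO_6$-bundle with $c=6$, which is impossible.

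\ssec{Symplectic groups}
A $PSp_{2n}$-bundle is given by a vector bundle $V$ of rank $2n$ with a symplectic form. The form takes values in $\CO$ if $w=0$, and in $\CO(1)$ if $w\neq0$. We have $\kappa=2n\Delta(V)$.

We prove existence by induction on $n$. For $n=1$, Theorem \ref{dlp} gives stable bundles for $\kappa\geq2$ if $w=0$, and for $\kappa\geq5/4$ if $w\neq0$. They have full holonomy, and they move in families of dimension $4\kappa-3>0$.

For the step from $n$ to $n+1$, let $W$ be a stable bundle of rank $2$ with $\kappa(W)=2$ if $w=0$, and let $W=Q$ if $w\neq0$. Let $\kappa$ satisfy the condition of the fourth column for $\mathfrak{sp}_{2n+2}$. Then $\kappa-\kappa(W)$ is at least $2n$, respectively $5n/4$. So there is a symplectic bundle $V\not\simeq W$ of rank $2n$, with full holonomy and $\kappa(V)=\kappa-\kappa(W)$.

By Goursat's lemma the holonomy of $V\oplus W$ has Lie algebra $\mathfrak{sp}_{2n}\oplus\mathfrak{sp}_2$. Hence $\fg/\fh=\BC^{2n}\otimes\BC^2$, and $V\oplus W$ is a stable $PSp_{2n+2}$-bundle. Moreover,
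$$\chi(V\otimes W^*)=4n\,(1-\Delta(V)-\Delta(W)).$$
If $w=0$ this is negative. If $w\neq0$ it equals $5n/2-2\kappa(V)$, which is negative when $\kappa\geq5(n+1)/4$. In both cases Proposition \ref{enlarge} gives the fifth column.

\medskip

We turn to necessity. For $w=0$ apply Lemma \ref{bound} to $U=\BC^{2n}$, which has no non-constant invariants.

For $w\neq0$, the holonomy of a stable bundle preserves no non-zero isotropic subspace. So $\BC^{2n}$ is an orthogonal sum of pairwise non-isomorphic irreducible modules, and $V$ is a sum of pairwise non-isomorphic stable bundles of slope $1/2$. At most one of them is $Q$, and the others have $\Delta\geq5/8$. Hence
$$\kappa\geq(2n-2)\cdot\tfrac58+\tfrac34=\tfrac{5n-2}4 .$$
If the holonomy is $G$ and $n\geq2$, then $V$ is stable and different from $Q$, so $\kappa\geq5n/4$.

\ssec{Half-spin classes}\label{half}
These bundles are given by vector bundles $V$ of rank $2n$ with a non-degenerate symmetric form with values in $\CO(1)$. We have $\kappa=n\Delta(V)$. An outer automorphism exchanges the two half-spin classes, so we need not distinguish them.

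Let the bundle be stable. As above, $\BC^{2n}$ is an orthogonal sum of irreducible modules, and each of them carries an invariant symmetric form. So no summand of $V$ is $Q$, whose holonomy is $SL_2$. Hence $\Delta(V)\geq5/8$, that is, $\kappa\geq5n/8$.

Conversely, let $\kappa\in-n/8+\BZ$ satisfy $\kappa\geq5n/8$. We construct a bundle with holonomy $G$.

\medskip
\noindent{\it Case 1: $n\geq6$ is even.} By Theorem \ref{dlp} and part (a), there is a bundle $W$ of rank $n$ and slope $1/2$, with $\kappa(W)=\kappa$ and full holonomy. Put $V=W\oplus W^*(1)$. The non-trivial summands of $\fg/\fh$ are $\Lambda^2\BC^n$ and its dual, each with multiplicity $1$. For each of them
$$-\chi=(n-2)\kappa-n(n-1)/2 .$$
For $n\geq8$ this is at least $n(n-6)/8>0$. For $n=6$ we have $\kappa\geq17/4$, so it is at least $2$. Proposition \ref{enlarge} applies.

\medskip
\noindent{\it Case 2: $n$ is odd.} We argue by induction, starting from $n=3$. There the group is $PGL_4$, and the half-spin classes correspond to bundles of rank $4$ and slope $\pm1/4$. Our conditions say that $\kappa\geq21/8=4\,\delta(1/4)$, so the assertion follows from Theorem \ref{dlp} and part (a).

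For the step from $n$ to $n+2$, let $\kappa\geq5(n+2)/8$. Choose $V$ of rank $2n$, with full holonomy and $\kappa(V)=\kappa-3/4\geq5n/8+1/2$. The bundle $Q\otimes\BC^2$ carries the product of two symplectic forms, and $V\oplus(Q\otimes\BC^2)$ has instanton number $\kappa$. Its holonomy has Lie algebra $\mathfrak{so}_{2n}\oplus\mathfrak{sl}_2$.

The only non-trivial summand of $\fg/\fh$ is $\BC^{2n}\otimes\BC^2$, with multiplicity $2$, and
$$-\chi(V\otimes Q^*)=4\kappa(V)-5n/2\geq2 .$$
So Proposition \ref{enlarge} applies again.

\section{Exceptional groups}

\ssec{Existence}
We apply Proposition \ref{enlarge} to the subgroups $H$ in the following table. The fourth column gives the dimensions of the non-trivial irreducible summands $U$ of $\fg/\fh$, and the fifth gives the multiplicity of each. All these subgroups are generated by long root subgroups, so extension of the structure group preserves $\kappa$.

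$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
G&w&\text{type of }H&U&\text{mult.}&-\chi(U_E)&\text{range}\\ \hline
G_2&0&A_2&3,\ 3^*&1&\kappa-3&\kappa\geq4\\
F_4&0&B_4&16&1&4\kappa-16&\kappa\geq5\\
E_6&0&D_5&16,\ 16^*&1&4\kappa-16&\kappa\geq5\\
E_7&0&E_6&27,\ 27^*&1&6\kappa-27&\kappa\geq5\\
E_8&0&E_7&56&2&12\kappa-56&\kappa\geq5\\
E_6&\neq0&A_5&20&2&6\kappa-20&\kappa\geq13/3\\
E_7&\neq0&D_6&32&2&8\kappa-32&\kappa\geq17/4
\end{array}$$

In each row $-\chi(U_E)$ is at least the multiplicity, throughout the stated range. It remains to find a bundle of the required type with holonomy $H$.

In the first five rows we take a bundle for the simply connected cover of $H$. It exists by Section 5, or by the preceding row of the table.

In the sixth row, the subgroup $SL_6$ of the simply connected group $E_6$ contains the centre $\mu_3$. So $H=SL_6/\mu_3$, and $\pi_1(H)\to\pi_1(G)$ is an isomorphism. An $H$-bundle with non-zero class is given by a vector bundle of rank $6$ and slope $\pm1/3$. By Theorem \ref{dlp} and part (a), there is one with full holonomy for every $\kappa\in1/3+\BZ$ with $\kappa\geq6\,\delta(1/3)=10/3$.

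In the last row, the subgroup $Spin_{12}$ of the simply connected group $E_7$ contains the centre, whose generator acts trivially on the half-spin module $U$. So again $\pi_1(H)\simeq\pi_1(G)$, and the non-zero element is a half-spin class. By Sect.~\ref{half}, there is such a bundle with full holonomy for every $\kappa\in1/4+\BZ$ with $\kappa\geq17/4$.

\medskip

Two more stable bundles are needed. For $G_2$ and $\kappa=3$ take a bundle with holonomy $SL_3$. For $F_4$ and $\kappa=4$ take a bundle with holonomy $Spin_8$. Both exist by Section 5. Both are stable, since a semisimple subgroup of maximal rank has $\fg^H=0$.

\ssec{Non-existence}
For $w=0$ we apply Lemma \ref{bound} to the smallest representations of the simply connected groups. Their rings of invariants are classical, cf. \cite{Sc}.

$$\begin{array}{c|cccc}
\widetilde G&G_2&F_4&E_6&E_7\\ \hline
\dim U&7&26&27&56\\
\iota(U)&2&6&6&12\\
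\dim U/\!/\widetilde G&1&2&1&1
\end{array}$$

Since $\kappa$ is an integer, a stable bundle has $\kappa\geq3,4,5,5$, respectively. A bundle with holonomy $G$ has $\kappa\geq4,5,5,5$.

For any $w$, Lemma \ref{bound} with $U=\fg$ gives $\kappa\geq\dim G/2h^\vee$. This number is $13/4$ for $E_6$, $133/36$ for $E_7$, and $62/15$ for $E_8$. We obtain $\kappa\geq5$ for $E_8$, and $\kappa\geq17/4$ for $E_7$ with $w\neq0$. For $E_6$ with $w\neq0$ we obtain only $\kappa\geq10/3$.

\ssec{The last case}
Let $G$ be of type $E_6$, with $w\neq0$ and $\kappa=10/3$. We saw that this type contains a polystable bundle $E$ with holonomy $H=SL_6/\mu_3$. We have $\fg/\fh=U^{\oplus2}\oplus\BC^3$, where $U=\Lambda^3\BC^6$ and $H$ acts trivially on $\BC^3$.

Here $\chi(U_E)=20-6\kappa=0$ and $H^0(U_E)=0$. Hence $H^1((\fg/\fh)_E)=0$. Since also $H^2(\fh_E)=0$, the map $\Bun_H(\BP^2)\to\Bun_G(\BP^2)$ is smooth at $E$. So there is a non-empty open set of semistable bundles of this type that reduce to $H$, and all of them have $h^0(\ad)\geq3$.

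By Theorem \ref{irr} this open set is dense. By semicontinuity, every semistable bundle of this type has $h^0(\ad)\geq3$. Hence none of them is stable. This completes the proof of Theorem \ref{exist}. \qed

\end{document}
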